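\documentclass[10pt,letterpaper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Age-dependent decay and the loss of the landscape attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global cutoff measures in eternal inflation rely on a late-time attractor. Winitzki argued that, under some technical assumptions, landscape predictions survive a power-law tail in the vacuum decay law, whatever measure is used. I solve this problem without assuming small rates, a unique fastest vacuum, a common decay profile, or the proper time gauge. For a finite landscape with subexponential tails I obtain exact asymptotics of the volumes and bubble abundances, both on average and in almost every realization of a branching model. The attractor survives if and only if the matrix of leading tail amplitudes has rank one. Otherwise the limiting abundances remember the initial vacuum and are random, and their possible values fill an explicit polytope. The earlier result is recovered in the proper time gauge with an error bound. Its extension to all measures is false. With a common power-law exponent, the scale-factor attractor is lost in every irreducible landscape with a terminal vacuum and at least two inflating vacua, however late the tail sets in.
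\end{abstract}
\maketitle

\section{Introduction}

An eternally inflating universe produces infinitely many bubbles of every accessible vacuum. A global measure compares their numbers by counting the bubbles formed before a time $t$ and letting $t\to\infty$. The usual time variables are related to the proper time $\tau$ by $dt=\mathcal N_\alpha d\tau$, where the lapse $\mathcal N_\alpha>0$ depends on the vacuum $\alpha$. The choice $\mathcal N_\alpha=1$ gives the proper-time cutoff, and $\mathcal N_\alpha=H_\alpha$ gives the scale-factor cutoff~\cite{DGSV}. Volume in vacuum $\alpha$ grows at the rate $g_\alpha=3H_\alpha/\mathcal N_\alpha$. If the decay rates $\kappa_{\alpha\to\beta}$ are constant, the mean volumes obey~\cite{GV,GSVW}
\begin{equation}
\dot V_\alpha=(g_\alpha-\kappa_\alpha)V_\alpha+\sum_\beta\kappa_{\beta\to\alpha}V_\beta,\qquad
\kappa_\alpha\equiv\sum_\beta\kappa_{\alpha\to\beta}.
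\label{markov}
\end{equation}
I call a landscape irreducible if each inflating vacuum can be reached from every other. In that case the solutions approach $v_\alpha e^{\gamma t}$, with a dominant eigenvector $v$ whose direction does not depend on the initial state. This attractor makes global measures predictive. It also supplies the initial condition for their local duals~\cite{BFY,BY}.

Quantum decay is not exactly exponential when the energy is bounded below~\cite{Khalfin}. Krauss and Dent~\cite{KD} pointed out that a false vacuum may therefore survive with a power-law probability after a crossover time $T$. Winitzki~\cite{W} derived the resulting nonlocal master equation and estimated its solution in the proper time gauge. He assumed a unique largest Hubble rate $H_0$, decay rates much smaller than the gap below $H_0$, a common crossover time, and a tail profile shared by all decay channels. He found that volume ratios of the other vacua are essentially Markovian. Together with an argument about comoving volume, this led him to conclude that predictions are essentially unchanged for every measure. Other gauges and more general landscapes were left open, and I am not aware of a later treatment.

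In this paper I remove these restrictions. The answer involves two matrices: a resolvent $G$, which sums over decay chains, and the matrix $C$ of leading tail amplitudes. The main result is that, with probability one, the numbers of bubbles of the various types become proportional to the components of
\begin{equation}
J=GCY,\qquad \langle Y\rangle=Ge_{\alpha_0}.
\label{main}
\end{equation}
Here $e_{\alpha_0}$ is the unit vector of the initial vacuum, and $Y$ is a random vector that records the early history of the multiverse. I prove that the direction of $J$ is universal exactly when $C$ has rank one, and I find all its possible values otherwise. The landscapes of Ref.~\cite{W} have rank one in the proper time gauge. In the scale-factor gauge the same landscapes need not, and the Markovian prediction can fail by an arbitrarily large factor.

Several mathematical ingredients are known. The asymptotics of defective renewal equations with subexponential kernels go back to Chover, Ney and Wainger~\cite{CNW}; see also Ref.~\cite{AFK}. The deterministic step in Sec.~\ref{asym} is a matrix version of that theory. The variance estimate for sums over a family tree is standard~\cite{Nerman,JN}. The classical strong laws for branching populations~\cite{Nerman,IM} require a Malthusian parameter and give deterministic proportions of types. Here no such parameter exists. Dereich, Mailler and M\"orters~\cite{DMM} studied a different model in this regime, with a continuum of growth rates and a deterministic limiting distribution. Foley and McDonald~\cite{FM} showed that conditional limits of absorbing Markov chains with infinitely many states can depend on the starting state. The contributions of the present paper are the almost sure limit, its support, the rank criterion, and the consequences for the measures.

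\section{Branching model with aging bubbles}
\label{model}

Consider finitely many vacua, some inflating and some terminal. Space is divided into unit cells, as in the tree models of eternal inflation~\cite{HSSS}. All rates and ages are measured in the chosen time $t$. Independently of all other cells, a cell of inflating type $\alpha$ and age $a$ can do two things.
\begin{itemize}
\item At the rate $g_\alpha>0$ it splits into two cells of the same type and age.
\item At the rate $\Gamma_{\alpha\to\beta}(a)$ it turns into a cell of type $\beta\ne\alpha$ and age zero. This event starts a new \emph{bubble}.
\end{itemize}
A bubble consists of its first cell and the cells obtained from it by splitting. Terminal cells do not evolve. At $t=0$ there is one cell of inflating type $\alpha_0$ and age zero. The mean volumes in this model obey exactly the nonlocal master equation of Ref.~\cite{W}, written in a general gauge. My statements about averages are therefore statements about that equation.

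Define
\begin{equation}
\Gamma_\alpha=\sum_\beta\Gamma_{\alpha\to\beta},\qquad
S_\alpha(a)=e^{-\int_0^a\Gamma_\alpha},\qquad
m_\alpha(a)=e^{g_\alpha a}S_\alpha(a),\qquad g=\max_\alpha g_\alpha .
\end{equation}
My first assumption is the following.

\medskip\noindent
(i) The rates are bounded, $S_\alpha(a)\to0$ as $a\to\infty$, and the limits $\mu_\alpha=-\lim_{a\to\infty}a^{-1}\ln S_\alpha(a)$ exist.
\medskip

\noindent
Bounded rates ensure that finitely many events occur in a finite time. A Markovian vacuum has $\mu_\alpha=\kappa_\alpha$, and a power-law tail has $\mu_\alpha=0$. Let $\mathcal D$ be the set of inflating vacua with $g_\alpha=g$ and $\mu_\alpha=0$.

I now show that a bubble is described, up to exponentially small relative errors, by one random number. Let $Z(a)$ be the number of cells in a bubble of type $\alpha$ and age $a$. Then $\langle Z\rangle=m_\alpha$. The ratio $Z/m_\alpha$ is a martingale with jumps $\pm1/m_\alpha$, which occur at the total rate $(g_\alpha+\Gamma_\alpha)Z$. With the notation $\|X\|^2=\langle|X|^2\rangle$, it follows that
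\begin{equation}
\left\|\frac{Z(b)}{m_\alpha(b)}-\frac{Z(a)}{m_\alpha(a)}\right\|^2
=\int_a^b\frac{g_\alpha+\Gamma_\alpha(s)}{m_\alpha(s)}\,ds .
\label{var}
\end{equation}
For $\alpha\in\mathcal D$ the integral converges at infinity, and I define the \emph{weight} of the bubble as $W=\lim_{a\to\infty}Z(a)/m_\alpha(a)$. For all other bubbles, including terminal ones, I put $W=1$. In every case $W\ge0$, $\langle W\rangle=1$ and $\|W\|<\infty$.

Fix a number $\lambda<g$ that exceeds $g/2$ and exceeds $g_\alpha-\mu_\alpha$ for all inflating $\alpha\notin\mathcal D$. Then
\begin{equation}
\|Z(a)-Wm_\alpha(a)\|\le{\rm const}\cdot e^{\lambda a}.
\label{errZ}
\end{equation}
Indeed, for $\alpha\in\mathcal D$, Eq.~(\ref{var}) on $[a,\infty)$ bounds the squared norm by $e^{(g+o(1))a}$. For $\alpha\notin\mathcal D$, Eq.~(\ref{var}) on $[0,a]$ bounds it by $\exp[(2\max(g_\alpha-\mu_\alpha,0)+o(1))a]$.

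Let $\xi_\beta(a)$ count the bubbles of type $\beta$ nucleated directly in this bubble up to age $a$. The difference $\xi_\beta(a)-\int_0^a\Gamma_{\alpha\to\beta}Z$ is a martingale with variance $\int_0^a\Gamma_{\alpha\to\beta}m_\alpha\le{\rm const}\cdot e^{ga}$. Combining this with Eq.~(\ref{errZ}) gives
\begin{equation}
\Big\|\xi_\beta(a)-W\int_0^a\Gamma_{\alpha\to\beta}\,m_\alpha\Big\|\le{\rm const}\cdot e^{\lambda a}.
\label{errxi}
\end{equation}
The differences in Eqs.~(\ref{errZ}) and (\ref{errxi}) have zero mean.

\section{Evolution of a single multiverse}

\subsection{Tail amplitudes}

Remove the fastest exponential growth by defining
\begin{equation}
\sigma_\alpha(a)=e^{-ga}m_\alpha(a),\qquad
K_{\beta\alpha}(a)=\Gamma_{\alpha\to\beta}(a)\sigma_\alpha(a),\qquad
Q=\int_0^\infty K(a)\,da .
\end{equation}
The matrices are indexed by all vacua, with zero columns for the terminal ones. I write $*$ for convolution on $[0,\infty)$, and integrals without limits run over this half-line.

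A positive continuous probability density $\ell$ is called \emph{subexponential} if, as $t\to\infty$,
\begin{equation}
\frac{\ell(t+s)}{\ell(t)}\to1\ \text{ locally uniformly in }s,\qquad
\frac{(\ell*\ell)(t)}{\ell(t)}\to2 .
\label{subexp}
\end{equation}
Power laws, lognormal tails and stretched exponentials all qualify~\cite{AFK}. The first condition implies that $e^{-\delta t}=o(\ell(t))$ for every $\delta>0$. It also implies $\ell=o(L)$, where $L(t)\equiv\int_t^\infty\ell$. The remaining assumptions are these.

\medskip\noindent
(ii) There is a subexponential density $\ell$ such that $K(a)/\ell(a)$ tends to a finite matrix $C\neq0$.

\smallskip\noindent
(iii) The spectral radius of $Q$ is less than one, so that $G=(1-Q)^{-1}=\sum_{n\ge0}Q^n$ exists.
\medskip

\noindent
Assumption (ii) holds, for example, if each channel of each fastest vacuum has a power-law tail with its own exponent, amplitude and crossover time. Some of these channels may instead decay exponentially. Channels of slower vacua automatically contribute zero to $C$. I put
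\begin{equation}
c_\alpha=\sum_\beta C_{\beta\alpha},\qquad
\mathcal D_*=\{\alpha:\ c_\alpha>0\}.
\end{equation}
Since $\sigma_\alpha$ decays exponentially for $\alpha\notin\mathcal D$, we have $\mathcal D_*\subset\mathcal D$.

Assumption (iii) is mild. The sum of column $\alpha$ of $Q$ over the inflating rows is at most one. It is less than one if $g_\alpha<g$ or if $\alpha$ can decay to a terminal vacuum. In an irreducible landscape one such vacuum suffices for (iii).

\subsection{Master equation for one realization}

Label the bubbles by $x$, and let $t_x$ and $W_x$ be their nucleation times and weights. Define
\begin{equation}
A_\beta(t)=\sum_{x\text{ of type }\beta,\ t_x\le t}W_x,\qquad
Y_\beta=\sum_{x\text{ of type }\beta}e^{-gt_x}W_x .
\end{equation}
The weight of a bubble is independent of its nucleation time, and the $n$th generation of bubbles contributes $Q^ne_{\alpha_0}$ to $\langle Y\rangle$. Hence $\langle Y\rangle=Ge_{\alpha_0}$. In particular $Y$ is almost surely finite, and $\langle\sum_xe^{-gt_x}\rangle<\infty$.

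Let $V_\alpha(t)$ now denote the actual number of cells of type $\alpha$. Let $N_{\beta\alpha}(t)$ be the number of transitions $\alpha\to\beta$ up to time $t$, and $N_\beta=\sum_\alpha N_{\beta\alpha}$. For any function $F$ I write
\begin{equation}
\bar F(t)=e^{-gt}\int_0^tF(s)\,ds .
\end{equation}

Suppose that $\phi_x(a)$ depends only on the internal history of the bubble $x$, has zero mean, and obeys $\|\phi_x(a)\|\le{\rm const}\cdot e^{\lambda a}$. Consider the sum $\Phi(t)=\sum_{t_x\le t}\phi_x(t-t_x)$. Label bubbles by their types and positions in the family tree. Of two distinct bubbles, at least one, say $y$, is not an ancestor of the other, $x$. The internal history of $y$ is then independent of $t_x$, $t_y$ and $\phi_x$, so the cross term in $\langle\Phi^2\rangle$ vanishes. Since $2\lambda>g$,
\begin{equation}
\langle\Phi(t)^2\rangle\le{\rm const}\cdot\Big\langle\sum_{t_x\le t}e^{2\lambda(t-t_x)}\Big\rangle
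\le{\rm const}\cdot e^{2\lambda t}.
\label{orth}
\end{equation}
(One first sums over finitely many labels and then uses Fatou's lemma.) Choose $\delta>0$ with $g-\delta>\lambda$. The integral $\int e^{-(g-\delta)s}|\Phi(s)|ds$ has a finite mean and is therefore almost surely finite. This gives
\begin{equation}
\bar\Phi(t)=O(e^{-\delta t})\quad\text{almost surely.}
\end{equation}

Apply this estimate to the differences in Eqs.~(\ref{errZ}) and (\ref{errxi}), and to $\phi_x=W_x-1$, summing over the bubbles of one type. The corresponding main terms in $V_\alpha$ and $N_{\beta\alpha}$ are $\int_0^tm_\alpha(t-s)\,dA_\alpha(s)$ and $(\Gamma_{\alpha\to\beta}m_\alpha)*A_\alpha$. With $u_\alpha(t)\equiv e^{-gt}A_\alpha(t)$, we obtain almost surely
\begin{align}
\bar V_\alpha&=\sigma_\alpha*u_\alpha+O(e^{-\delta t}),\label{Veq}\\
\bar N_{\beta\alpha}&=K_{\beta\alpha}*\bar A_\alpha+O(e^{-\delta t}),\label{Neq}\\
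\bar A_\beta&=\bar N_\beta+O(e^{-\delta t}).
\end{align}
The initial bubble is included in the last error term. The last two equations combine into
\begin{equation}
\bar A=K*\bar A+O(e^{-\delta t}).
\label{path}
\end{equation}
Thus the weighted counts in an individual multiverse obey the master equation, with a random source that dies out exponentially.

\subsection{Abundances and volumes}
\label{asym}

\noindent\textbf{Result 1.} \emph{Assume (i)--(iii) and put $J=GCY$. With probability one, as $t\to\infty$,}
\begin{align}
\frac{N_{\beta\alpha}(t)}{e^{gt}\ell(t)}&\to\frac{C_{\beta\alpha}Y_\alpha+Q_{\beta\alpha}J_\alpha}{g},
&\frac{N_\beta(t)}{e^{gt}\ell(t)}&\to\frac{J_\beta}{g},\label{R1N}\\
\frac{V_\alpha(t)}{e^{gt}L(t)}&\to c_\alpha Y_\alpha,
&\frac{V_\alpha(t)}{e^{gt}\ell(t)}&\to J_\alpha\int\sigma_\alpha\quad(\alpha\notin\mathcal D),\label{R1V}
\end{align}
\emph{where $\alpha$ is inflating. The averages obey the same formulas with $Y$ replaced by $Ge_{\alpha_0}$.}
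\medskip

The derivation uses three deterministic facts. First, Eq.~(\ref{subexp}) gives, for fixed $b$,
\begin{equation}
\frac1{\ell(t)}\int_b^{t-b}\ell(s)\ell(t-s)\,ds\to2L(b).
\label{middle}
\end{equation}
Splitting a convolution at $b$ and $t-b$ then gives the standard rule~\cite{AFK}: if $h_1,h_2\ge0$ are locally bounded and $h_j/\ell\to k_j<\infty$, then
\begin{equation}
\frac{h_1*h_2}{\ell}\to k_1\int h_2+k_2\int h_1 .
\label{conv}
\end{equation}

Second, if a locally bounded vector function $y\ge0$ satisfies $y=K*y+o(\ell)$, then
\begin{equation}
\frac{y(t)}{\ell(t)}\to GC\int y .
\label{renew}
\end{equation}
To prove this, let $\mathbf 1$ be the vector of ones and $z=G\mathbf 1$. Then $z>0$ and $Qz=z-\mathbf 1\le\rho z$ for some $\rho<1$, where inequalities hold componentwise. Also $K(s)z\le k_0\ell(s)z$ for some constant $k_0$. Let $h(t)$ be the least number such that $y(s)\le h(t)\ell(s)z$ for all $s\le t$. Split the integral $\ell(t)^{-1}\int_0^tK(s)y(t-s)ds$ at $s=b$ and $s=t-b$. The first part is at most $(\rho+o(1))h(t)z$. By Eq.~(\ref{middle}) the second is at most $(2k_0L(b)+o(1))h(t)z$. The third tends to $C\int_0^by$.

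Choose $b$ and $\rho'$ with $\rho+2k_0L(b)<\rho'<1$. For large $t$ we then have $h(t)\le\rho'h(t)+{\rm const}$, so $h$ is bounded and $y$ is integrable. Let $y^+$ and $y^-$ be the componentwise upper and lower limits of $y/\ell$. The same splitting, followed by $b\to\infty$, gives
\begin{equation}
y^+\le Qy^++C\int y,\qquad y^-\ge Qy^-+C\int y .
\end{equation}
Since $G$ has nonnegative entries, $y^+\le GC\int y\le y^-$. This proves Eq.~(\ref{renew}).

Third, the bar can be removed from a nondecreasing function $F$:
\begin{equation}
\bar F/\ell\to k/g\quad\Longrightarrow\quad e^{-gt}F/\ell\to k,
\label{taub}
\end{equation}
and likewise with $L$ in place of $\ell$. Indeed, $F(t)$ lies between its averages over $[t-s,t]$ and $[t,t+s]$. After division by $e^{gt}\ell(t)$, these averages tend to $k(1-e^{-gs})/(gs)$ and $k(e^{gs}-1)/(gs)$. One then lets $s\to0$.

Now fix a realization in which Eqs.~(\ref{Veq})--(\ref{path}) hold. By definition, $\int u=Y/g$ and $\int\bar A=Y/g^2$. Equations~(\ref{path}), (\ref{renew}) and (\ref{taub}) give
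\begin{equation}
\bar A/\ell\to J/g^2,\qquad u/\ell\to J/g .
\end{equation}
Applying Eqs.~(\ref{conv}) and (\ref{taub}) to Eq.~(\ref{Neq}) yields the first limit in Eq.~(\ref{R1N}). The second follows by summing over $\alpha$, because $J=CY+QJ$.

For the volumes, take first $\alpha\notin\mathcal D$. Then $\sigma_\alpha=o(\ell)$, and Eqs.~(\ref{Veq}) and (\ref{conv}) give $\bar V_\alpha/\ell\to g^{-1}J_\alpha\int\sigma_\alpha$. For $\alpha\in\mathcal D$ we have $\sigma_\alpha(a)=1-\int_0^af$, where $f=\sum_\beta K_{\beta\alpha}$ and $\int f=1$. Therefore
\begin{equation}
(\sigma_\alpha*u_\alpha)(t)=\int_0^t(u_\alpha-f*u_\alpha)=\int_t^\infty(f*u_\alpha-u_\alpha).
\end{equation}
By Eq.~(\ref{conv}), the last integrand divided by $\ell$ tends to $c_\alpha Y_\alpha/g$. Hence $\bar V_\alpha/L\to c_\alpha Y_\alpha/g$. The function $V_\alpha$ is not monotonic, but $V_\alpha+\sum_\beta N_{\beta\alpha}$ is. Applying Eq.~(\ref{taub}) to this sum and subtracting Eq.~(\ref{R1N}) proves Eq.~(\ref{R1V}).

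Finally, the sums $\Phi$ have zero mean. The averages therefore satisfy Eqs.~(\ref{Veq})--(\ref{path}) as well, and the same argument applies to them. This completes the proof of Result 1.

\subsection{Distribution of the limit}

Whenever $J\ne0$, the cutoff defines the probabilities
\begin{equation}
p_\beta=\lim_{t\to\infty}\frac{N_\beta(t)}{\sum_{\beta'}N_{\beta'}(t)}=\frac{J_\beta}{\sum_{\beta'}J_{\beta'}} .
\end{equation}
For $\alpha\in\mathcal D_*$, let $p^{(\alpha)}$ be the vector $GCe_\alpha$ normalized to unit sum. Let $\mathcal E$ be the event that infinitely many inflating bubbles are nucleated.

\medskip
\noindent\textbf{Result 2.} \emph{Assume (i)--(iii). Suppose that the landscape is irreducible and that $C_{\beta\alpha}>0$ for at least one pair of inflating vacua. Then $\mathcal E$ has positive probability, and $p$ is defined almost surely on $\mathcal E$. For every initial vacuum, the support of the distribution of $p$ given $\mathcal E$ is the entire polytope}
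\begin{equation}
\Pi={\rm conv}\{p^{(\alpha)}:\alpha\in\mathcal D_*\},\qquad \dim\Pi={\rm rank}\,C-1 .
\end{equation}
\emph{The following are equivalent: (a) ${\rm rank}\,C=1$; (b) $p$ is almost surely constant on $\mathcal E$; (c) the limiting proportions of the averages $\langle N_\beta\rangle$ do not depend on the initial vacuum.}
\medskip

The main step is to show that $Y_*=(Y_\alpha)_{\alpha\in\mathcal D_*}$ can point in any direction with positive components. The idea is to use old cells, whose contribution to $Y$ is almost entirely of their own type.

Consider a cell of type $\alpha\in\mathcal D_*$ that has age $a$ at time $s$. Its descendants contribute to $Y$ in two ways. Those remaining in the same bubble contribute to its weight, adding on average $e^{-gs}/S_\alpha(a)$ to $Y_\alpha$. Those that convert start new families of bubbles. The total mean contribution is
\begin{equation}
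\frac{e^{-gs}}{S_\alpha(a)}\Big[e_\alpha+G\int_a^\infty K(a')e_\alpha\,da'\Big].
\label{cell}
\end{equation}
The bracket tends to $e_\alpha$ as $a\to\infty$. Given their types and ages, different cells contribute independently.

Fix numbers $y_\alpha>0$, $\alpha\in\mathcal D_*$. By irreducibility, there is a time $s_0$ at which, with positive probability, the universe consists of exactly one cell of each type in $\mathcal D_*$. To arrange this, let the first cell split early into $|\mathcal D_*|$ cells, and let each of them follow a suitable decay chain. Condition on such a history and take $s>s_0$. Without further conversions, the cells would have ages $a_\alpha\ge s-s_0$ at time $s$. For any $n$, there is a positive probability that no conversion occurs in $(s_0,s]$ and that the cell of type $\alpha$ multiplies into exactly $\lceil ny_\alpha S_\alpha(a_\alpha)\rceil$ cells.

On this event $Y_*$ is the sum of the contributions of these cells, since emptied bubbles with types in $\mathcal D_*$ have zero weight. By Eq.~(\ref{cell}) and the law of large numbers, as $n\to\infty$ the conditional distribution of $e^{gs}Y_*/n$ concentrates at a vector that differs from $y$ by at most
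\begin{equation}
{\rm const}\cdot\sum_{\alpha,\beta}\int_{s-s_0}^\infty K_{\beta\alpha} .
\end{equation}
This can be made as small as desired by increasing $s$. So every neighborhood of the direction of $y$ has positive probability.

In particular, the event $\mathcal B$ that all components of $Y_*$ are positive has probability at least some $q>0$, for every inflating initial vacuum. On $\mathcal B$ we have $J_\beta\ge(CY)_\beta>0$ for some inflating $\beta$, so $\mathcal E$ occurs by Result 1. Conversely, each time an inflating bubble is nucleated, the conditional probability of $\mathcal B$ given the past is at least $q$. By L\'evy's zero--one law this conditional probability tends to zero outside $\mathcal B$. Hence $\mathcal E=\mathcal B$ up to a null event.

On this event, $p$ is the convex combination of the $p^{(\alpha)}$ with weights proportional to $Y_\alpha\sum_\beta(GC)_{\beta\alpha}$. These weights have full support in the simplex, so the support of $p$ is $\Pi$. Since $G$ is invertible, the $p^{(\alpha)}$ span a space of dimension ${\rm rank}\,C$. This gives $\dim\Pi$ and the equivalence of (a) and (b).

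The limiting proportions of the averages are those of $GCGe_{\alpha_0}$, which is nonzero by irreducibility. The inflating block of $G$ is invertible and the terminal columns of $C$ vanish. As $\alpha_0$ varies, these vectors therefore span the range of $GC$. They are all parallel exactly when ${\rm rank}\,C=1$. This proves the equivalence of (a) and (c), and completes the proof of Result 2.

\subsection{Slow decay}
\label{slow}

Result 2 does not say how widely $p$ is spread. I now show that, when decay is slow, a typical realization stays close to the ensemble prediction for its own initial vacuum.

Suppose that all inflating vacua belong to $\mathcal D$ and that $\Gamma_\alpha(a)\le k\le g/2$. Let $W_0$ be the weight of the initial bubble. For an inflating bubble $x$ of type $\alpha$, put
\begin{equation}
\chi_{x\beta}=\int_0^\infty e^{-ga}d\xi_{x\beta}(a)-W_xQ_{\beta\alpha},
\end{equation}
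and put $\chi_x=0$ for terminal bubbles. Sorting the bubbles by their parents gives the identity
\begin{equation}
Y=G(W_0e_{\alpha_0}+\zeta),\qquad
\zeta=\sum_xe^{-gt_x}\chi_x+\sum_{x\ne0}e^{-gt_x}(W_x-1)e_{{\rm type}(x)} .
\end{equation}
Since $m_\alpha(s)\ge m_\alpha(a)e^{(g-k)(s-a)}$ for $s\ge a$, Eq.~(\ref{var}) gives $\|Z(a)-Wm_\alpha(a)\|^2\le3e^{ga}$. In particular $\|W-1\|^2\le3$. The decomposition used for Eq.~(\ref{errxi}) then gives $\|\chi_x\|\le\sqrt{k/g}+2\sqrt3\,k/g$. The $n$th generation contributes at most $(k/g)^n$ to $\langle\sum_xe^{-2gt_x}\rangle$. The terms in each of the two sums in $\zeta$ are orthogonal, as in Eq.~(\ref{orth}). Consequently
\begin{equation}
\|\zeta\|\le\sqrt2\left(\sqrt{k/g}+2\sqrt3\,k/g\right)+\sqrt{6k/g}\le8\sqrt{k/g}.
\end{equation}

A linear birth--death process has a geometric distribution apart from an atom at zero~\cite{Kendall}. Thus $W_0$ is zero with probability $1-q_0$ and otherwise exponential with mean $1/q_0$, where $1/q_0=g\int m_{\alpha_0}^{-1}\le g/(g-k)$. Now let $k/g\to0$, keeping $Q$ fixed and $C$ fixed up to a factor. Then $W_0$ tends in law to a unit exponential and $\zeta\to0$. So $p$ converges in probability to the normalized vector $GCGe_{\alpha_0}$, provided this vector is nonzero. Slow decay suppresses the randomness of the prediction, but it does not suppress the dependence on $\alpha_0$.

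\section{Consequences for the measures}

I will use one simple landscape for illustration. It has two inflating vacua $1,2$ and two terminal vacua $1',2'$. At every age, vacuum $\alpha$ decays to the other inflating vacuum with the branching ratio $\epsilon$ and to $\alpha'$ with the branching ratio $1-\epsilon$, where $0<\epsilon<1$. The observable is $r=\lim N_{2'}/N_{1'}$.

\subsection{Proper-time cutoff}

Suppose that a single vacuum $0$ has the largest Hubble rate. Then $\mathcal D_*=\{0\}$ and $C$ has rank one. On the event $Y_0>0$, Result 1 gives $p\propto GCe_0$. This prediction is exactly independent of the realization and of the initial vacuum, for decay rates of any size. Vacuum $0$ carries all of the inflating volume in the limit, as found in Ref.~\cite{W}.

To compare with Eq.~(\ref{markov}), take an irreducible landscape with age-independent branching ratios, $\Gamma_{\alpha\to\beta}(a)=P_{\beta\alpha}\Gamma_\alpha(a)$, and put $\kappa_{\alpha\to\beta}=P_{\beta\alpha}\kappa_\alpha$. For inflating $\alpha\ne0$ define
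\begin{equation}
\Delta_\alpha=g-g_\alpha,\qquad
\tilde\kappa_\alpha=\frac{\int\Gamma_\alpha\sigma_\alpha}{\int\sigma_\alpha},\qquad
d_\alpha=\frac{\Delta_\alpha}{\tilde\kappa_\alpha},\qquad
d^{\rm M}_\alpha=\frac{\gamma-g_\alpha}{\kappa_\alpha}.
\end{equation}
Since $\int(\Delta_\alpha+\Gamma_\alpha)\sigma_\alpha=1$, we have $\int\sigma_\alpha=1/(\Delta_\alpha+\tilde\kappa_\alpha)$. The equation $J=CY+QJ$ becomes
\begin{equation}
J_\beta=(c_0Y_0+J_0)P_{\beta0}+\sum_{\alpha\ne0}\frac{P_{\beta\alpha}J_\alpha}{1+d_\alpha}.
\label{Jd}
\end{equation}
The Markovian fluxes $J^{\rm M}_\beta=\sum_\alpha\kappa_{\alpha\to\beta}v_\alpha$ obey the same equation, with $d^{\rm M}$ in place of $d$ and a different coefficient of $P_{\beta0}$. The diagonal entry and the column sums in Eq.~(\ref{markov}) give $g-\kappa_0\le\gamma\le g$. Assume that $\kappa_0<\min_\alpha\Delta_\alpha$, so that all $d^{\rm M}_\alpha$ are positive.

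Let $P'$ be the block of $P$ on the inflating vacua other than $0$, and let $R={\rm diag}(1+d)-P'$. The solution of Eq.~(\ref{Jd}) is proportional to
\begin{equation}
F_\beta(d)=P_{\beta0}\det R+\sum_{\alpha,\alpha'\ne0}P_{\beta\alpha}({\rm adj}\,R)_{\alpha\alpha'}P_{\alpha'0}.
\end{equation}
The matrix $1-P'$ has nonpositive off-diagonal entries and nonnegative column sums. By the matrix-tree theorem~\cite{Chaiken}, $\det R$ and the entries of ${\rm adj}\,R$ are then polynomials in $d$ with nonnegative coefficients and of degree at most one in each variable. So $F_\beta(d)/F_\beta(d^{\rm M})$ lies between $\prod_\alpha\min(1,d_\alpha/d_\alpha^{\rm M})$ and $\prod_\alpha\max(1,d_\alpha/d^{\rm M}_\alpha)$. The same holds for the sum over $\beta$. For every accessible vacuum we obtain
\begin{equation}
\left|\ln\frac{p_\beta}{p^{\rm M}_\beta}\right|\le
\sum_{\alpha\ne0}\left[-\ln\Big(1-\frac{\kappa_0}{\Delta_\alpha}\Big)+\Big|\ln\frac{\tilde\kappa_\alpha}{\kappa_\alpha}\Big|\right].
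\label{bound}
\end{equation}
If $\Gamma_\alpha(a)=\kappa_\alpha$ for $a<T_\alpha$ and $\Gamma_\alpha(a)\le\kappa_\alpha$ afterwards, then
\begin{equation}
0\le1-\frac{\tilde\kappa_\alpha}{\kappa_\alpha}\le\frac{\int_{T_\alpha}^\infty\sigma_\alpha}{\int\sigma_\alpha}
\le\Big(1+\frac{\kappa_\alpha}{\Delta_\alpha}\Big)e^{-(\Delta_\alpha+\kappa_\alpha)T_\alpha}.
\end{equation}
The volumes follow from $V_\alpha\propto J_\alpha/(\Delta_\alpha+\tilde\kappa_\alpha)$ for $\alpha\neq0$. This establishes the proper-time result of Ref.~\cite{W} with an explicit error. Only the decay rate of vacuum $0$ has to be small. The bound also covers vacua that cannot be reached from $0$ in one step, for which the first-order volume formulas of Ref.~\cite{W} give zero.

The condition on $\kappa_0$ cannot be dropped. In the two-vacuum landscape let $\Delta=3(H_1-H_2)>0$ and $\kappa_1>\kappa_2+\Delta$. With a tail in vacuum $1$, Eq.~(\ref{Jd}) gives $r=\epsilon/(1+d_2)<\epsilon$. Without tails, $\gamma\ge g_2-\kappa_2$, so
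\begin{equation}
r^{\rm M}=\frac{\gamma-g_1+\kappa_1}{\epsilon\kappa_1}\ge\frac{\kappa_1-\kappa_2-\Delta}{\epsilon\kappa_1}.
\end{equation}
For small $\epsilon$ the two predictions are opposite.

\subsection{Scale-factor cutoff}

In this gauge $g_\alpha=3$ for all inflating vacua, so no vacuum is singled out by its expansion. Take an irreducible landscape with a terminal vacuum and at least two inflating vacua. Suppose that all open channels have power-law tails with the same exponent. Then every inflating vacuum belongs to $\mathcal D_*$, and there are inflating $\alpha,\beta$ with $C_{\beta\alpha}>0$. Column $\beta$ of $C$ is nonzero but has $C_{\beta\beta}=0$, so it is not parallel to column $\alpha$. Therefore ${\rm rank}\,C\ge2$, and by Result 2 \emph{the attractor is lost in every such landscape}.

To see the size of the effect, take the two-vacuum landscape with $H_1=2H_2$. Give both vacua the same decay rate as a function of the proper age $\tau$,
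\begin{equation}
\Gamma(\tau)=\begin{cases}\kappa,&\tau<T,\\3/\tau,&\tau>T,\end{cases}\qquad\kappa T\ge3 .
\end{equation}
The survival probability has the tail $\tau^{-3}$. This landscape has a unique largest Hubble rate, a common crossover time, a common profile, and rates as small as one wishes. It is thus of the type considered in Ref.~\cite{W}.

Without the tail, the decay rates per $e$-fold are $\kappa/H_1$ and $2\kappa/H_1$. The dominant eigenvector of Eq.~(\ref{markov}) gives
\begin{equation}
r^{\rm M}=\frac{4\epsilon}{1+\sqrt{1+8\epsilon^2}}\approx2\epsilon .
\end{equation}
With the tail, the decay density at the age of $a$ $e$-folds is asymptotically $3e^{-\kappa T}T^3H_\alpha^3a^{-4}$, so $c_1=8c_2$. By Eq.~(\ref{R1N}), the total fluxes out of the two vacua are proportional to the solutions of
\begin{equation}
o_1=c_1Y_1+\epsilon o_2,\qquad o_2=c_2Y_2+\epsilon o_1 .
\end{equation}
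Hence, almost surely on $\mathcal E$,
\begin{equation}
r=\frac{o_2}{o_1}=\frac{Y_2+8\epsilon Y_1}{8Y_1+\epsilon Y_2},
\end{equation}
and the support of $r$ is the interval $[\epsilon,1/\epsilon]$. The mean of $(Y_1,Y_2)$ is proportional to $(1,\epsilon)$ for $\alpha_0=1$ and to $(\epsilon,1)$ for $\alpha_0=2$. The ensemble predictions are therefore
\begin{equation}
\lim_{t\to\infty}\frac{\langle N_{2'}\rangle}{\langle N_{1'}\rangle}=
\begin{cases}9\epsilon/(8+\epsilon^2),&\alpha_0=1,\\[2pt](1+8\epsilon^2)/(9\epsilon),&\alpha_0=2.\end{cases}
\label{example}
\end{equation}
By Sec.~\ref{slow}, these are also the values in a typical realization when $\kappa\ll H_2$.

Neither $T$ nor $\kappa$ appears in Eq.~(\ref{example}). For $\alpha_0=2$ the Markovian answer is wrong by a factor of about $1/(18\epsilon^2)$, however small the tail may be. This disproves the claim that the predictions are unchanged for every measure. If only vacuum $2$ has a tail, the attractor is restored but is a different one: $r=1/\epsilon$ almost surely on $\mathcal E$, for either initial vacuum.

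Some prescriptions, such as the pocket-based measure~\cite{GSVW}, weight each channel by a constant or shift the cutoff by a constant that depends on the parent vacuum. They are covered by the first limit in Eq.~(\ref{R1N}). In the example they only multiply $r$ by a constant.

Result 1 also affects the counting of Boltzmann brains. Suppose that ordinary observers appear in bounded numbers within a bounded time after each nucleation. Their total number is then $O(e^{3t}\ell)$. Suppose also that some vacuum in $\mathcal D_*$ produces Boltzmann brains at an age-independent rate per cell. On $\mathcal E$, Eq.~(\ref{R1V}) shows that their number grows as $e^{3t}L$. Since $L/\ell\to\infty$, they dominate for any positive production rate. In a Markovian landscape, by contrast, a sufficiently small rate is harmless~\cite{BFY,DGLNSV}.

\subsection{Comoving counts}

The expected numbers of visits to the vacua along one comoving worldline are $(1-P)^{-1}e_{\alpha_0}$, where now $P_{\beta\alpha}=\int\Gamma_{\alpha\to\beta}S_\alpha$~\cite{Bousso}. If the rates are constant up to the age $T_\alpha$, then $P_{\beta\alpha}$ differs from its Markovian value by at most $e^{-\kappa_\alpha T_\alpha}$. For age-independent branching ratios it does not change at all. These counts are insensitive to the tail, in agreement with Ref.~\cite{W}.

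The comoving argument does not carry over to the scale-factor cutoff. The mean comoving fraction of an inflating vacuum is
\begin{equation}
e^{-3t}\langle V_\alpha(t)\rangle=\left[c_\alpha G_{\alpha\alpha_0}+o(1)\right]L(t).
\end{equation}
It tends to zero, but not exponentially. The cutoff multiplies this small remainder by $e^{3t}$, and the remainder is governed entirely by the tail.

In this gauge $Q=P$, so $J=(1-P)^{-1}CY$ is itself a worldline count, with an initial distribution proportional to $CY$. The duality of Refs.~\cite{BFY,BY} thus keeps its form. When ${\rm rank}\,C>1$, however, the initial condition that it supplies is random and depends on $\alpha_0$.

\section{Can the tail be ignored?}

If the rates are constant up to a crossover time, the process is exactly Markovian for all cutoffs below that time. At a fixed cutoff, the usual predictions are therefore recovered as $T\to\infty$. Global measures take the limits in the opposite order, and Eq.~(\ref{example}) shows that the two limits do not commute. The smallness of the tail is not a reason to neglect it.

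I have not shown that vacuum decay in a gravitating system has such a tail. The Hamiltonian may fail to be bounded below in the required sense, and decoherence may alter the decay law~\cite{W,Lockdown}. The results above show that the scale-factor measure depends on how this question is answered.

The derivation has its own limits. The almost sure statements concern the branching model of Sec.~\ref{model}, which omits bubble collisions. The landscape is finite, and the leading tails are required to have the limit (ii). Among irreducible landscapes, assumption (iii) excludes only those with no terminal vacua and with all $g_\alpha$ equal. In that case $g$ is a Malthusian parameter and the mechanism described here does not operate.

\end{document}
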